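\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sdeg}{\operatorname{sdeg}}
\newcommand{\wdeg}{\operatorname{wdeg}}

\begin{document}

\title[Halton points and threshold functions]{Halton points, threshold functions and digits in several bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11K36, 11A63, 11J87. Secondary: 65D12, 68Q17.}
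\keywords{Halton sequence, minimal distance, Subspace Theorem, polynomials modulo composites}

\begin{abstract}
The Halton sequence is obtained by reversing the digits of the integers in $d$ pairwise coprime bases. It was recently shown not to be quasi-uniform, which leaves open whether the minimal distance between its first $N$ points misses the optimal order $N^{-1/d}$ by a power of $N$. We prove that it does not: the distance is $N^{-1/d+o(1)}$. For Hammersley sets we determine the exponent for every choice of bases. It is optimal outside an explicit list, which contains the pair $2,3$. Lastly, we show that if $m$ has $t\geq 2$ distinct prime factors, then the least degree of a symmetric polynomial representing the threshold $k\leq n/2$ on $n$ bits modulo $m$ is $n^{1/t+o(1)}k^{1-1/t}$. This removes the $abc$ conjecture from a theorem of Bhatnagar, Gopalan and Lipton and extends it from $t=2$ to every $t$.
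\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

An integer cannot easily have a special form in several bases at once. The classical instance is the theorem of Senge and Straus \cite{SS}, made effective by Stewart \cite{St}, that only finitely many integers have bounded digit sums in two multiplicatively independent bases. We are concerned with two problems, one from numerical analysis and one from complexity theory, which come down to a question of this kind about long runs of equal digits.

For $n=\sum_{l\geq0}a_lb^l$ written in base $b$, put $\phi_b(n)=\sum_{l\geq 0}a_lb^{-l-1}$. Let $d\geq2$ and let $b_1,\dots,b_d\geq 2$ be pairwise coprime. The \emph{Halton sequence} \cite{Hal} is
\[
\bx_n=(\phi_{b_1}(n),\dots,\phi_{b_d}(n))\in[0,1)^d,\qquad n=0,1,2,\dots.
\]
It is a standard choice of nodes for numerical integration and for kernel interpolation. The stability of the latter is governed by the minimal distance
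\[
\Delta(N)=\min_{0\leq n'<n<N}\|\bx_n-\bx_{n'}\|,
\]
where $\|\cdot\|$ is the maximum norm, see \cite[Chapter 12]{W}. Comparing volumes gives $\Delta(N)\leq 2N^{-1/d}$. The quotient of the covering radius of the first $N$ points by $\Delta(N)/2$ is their \emph{mesh ratio}, and a sequence is \emph{quasi-uniform} if this ratio is bounded.

Goda, Hofer and Suzuki \cite{GHS} proved that no Halton sequence with $d\geq2$ is quasi-uniform, by finding infinitely many $N$ at which $\Delta(N)$ loses a power of $\log N$. For the other classical construction the loss is far greater. The planar Sobol' sequence has minimal distance $O(N^{-3/4})$, see \cite{G,Su1}, and see \cite{Sob} for the exact value and \cite{Su2} for randomised constructions. For the Halton sequence we know of no lower bound in the literature beyond $\Delta(N)\gg 1/N$, which holds in each coordinate separately. This leaves the following question.

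\begin{ques}\label{QH}
Does the mesh ratio of the Halton sequence exceed a fixed power of $N$ infinitely often? What is the exponent of decay of $\Delta(N)$?
\end{ques}

We answer it by bounding the product of the distances in the $d$ coordinates.

\begin{thm}\label{product}
For every $\epsilon>0$ there is $c>0$, depending on $\epsilon$ and the bases, such that
\[
\prod_{i=1}^d|\phi_{b_i}(n)-\phi_{b_i}(n')|\geq c\,n^{-1-\epsilon}
\]
for all integers $0\leq n'<n$.
\end{thm}

Thus an axis-parallel box of volume less than $cN^{-1-\epsilon}$, whatever its shape, contains at most one of the first $N$ points. Cubes give the answer to Question \ref{QH}.

\begin{cor}\label{distance}
We have $\Delta(N)=N^{-1/d+o(1)}$ as $N\to\infty$, and the mesh ratio of the first $N$ Halton points is $O(N^\epsilon)$ for every $\epsilon>0$.
\end{cor}

\begin{rem}\label{perm}
In practice $\phi_b(n)$ is often replaced by $\sum_l\pi(a_l)b^{-l-1}$, where $\pi$ is a permutation of the digits fixing $0$. We prove Theorem \ref{product} and Corollary \ref{distance} with an arbitrary such permutation in each coordinate.
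\end{rem}

By \cite{GHS} we cannot take $\epsilon=0$. A variant of the construction given there shows that a whole logarithm is lost in the product.

\begin{thm}\label{logloss}
There is a constant $C$ such that $\Delta(N)\leq C(N\log N)^{-1/d}$ for infinitely many $N$.
\end{thm}

The \emph{Hammersley set} \cite{Ham} consists of the points $(n/N,\bx_n)\in[0,1)^{d+1}$ with $0\leq n<N$. Write $\Delta^*(N)$ for its minimal distance. With a single base these sets are known to be badly separated \cite{DGS}. With two or more, the answer depends on the arithmetic of the bases.

\begin{thm}\label{hammersley}
If $\{b_1,\dots,b_d\}$ is one of the sets
\begin{equation}\label{list}
\{2,3\},\qquad\{2,3,11\},\qquad\{b,\ (b+1)b^j-1\}\quad(b\geq2,\ j\geq1),
\end{equation}
then $\Delta^*(N)=N^{-1/d+o(1)}$. For all other pairwise coprime bases with $d\geq 2$ we have $\Delta^*(N)=N^{-1/(d+1)+o(1)}$.
\end{thm}

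With the usual choice of the first $d$ primes, the exponent is therefore optimal in every dimension from four on, but not in dimension three. The cause is the identity $(2+1)2^2=(3+1)3$.

Our second problem concerns Boolean functions. Let $m$ be an integer with exactly $t\geq2$ distinct prime factors. A polynomial $P$ in $n$ variables over $\Z/m\Z$ \emph{strongly represents} $f\colon\{0,1\}^n\to\{0,1\}$ if $P$ and $f$ have the same zeros in $\{0,1\}^n$. It \emph{weakly represents} $f$ if $f(x)\neq f(y)$ implies $P(x)\neq P(y)$. The threshold function $T_k$ takes the value $1$ exactly when at least $k$ of its inputs equal $1$. Let $\sdeg_m(n,k)$ and $\wdeg_m(n,k)$ be the least degrees of symmetric polynomials which represent $T_k$ strongly and weakly, respectively.

Barrington, Beigel and Rudich \cite{BBR} discovered that for $k=1$ these degrees have order $n^{1/t}$. Their polynomials underlie Grolmusz's set systems and Ramsey graphs \cite{Gr}. Bhatnagar, Gopalan and Lipton \cite{BGL} took up general $k$ and related it to exponential Diophantine equations. They proved $\sdeg_m(n,k)\gg n^{1/t}k^{1-1/t}$ and obtained nearly matching upper bounds for fixed $k$. For general $k$ they proved the upper bound $O((nk)^{1/2+\epsilon})$, which nearly matches when $t=2$, assuming the $abc$ conjecture.

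\begin{ques}\label{QT}
Is $n^{1/t}k^{1-1/t}$ the true size of these degrees, up to a factor $n^{o(1)}$, for every $t$ and every $k\leq n/2$?
\end{ques}

The answer is yes, and no conjecture is needed.

\begin{thm}\label{threshold}
For every $\epsilon>0$ there are positive constants $c=c(m)$ and $C=C(m,\epsilon)$ such that
\[
c\,n^{1/t}k^{1-1/t}\leq\wdeg_m(n,k)\leq\sdeg_m(n,k)\leq C\,n^{1/t+\epsilon}k^{1-1/t}
\]
whenever $1\leq k\leq n/2$.
\end{thm}

As far as we are aware, the lower bound for weak representations is also new when $t\geq3$ and $k$ is unbounded. Here too the $\epsilon$ is necessary. In fact the degree can be linear in $n$ although $k=o(n)$.

\begin{thm}\label{linear}
There are infinitely many $n$ for which some $k\ll n(\log n)^{-1/(t-1)}$ satisfies $\wdeg_m(n,k)\gg n$. For these pairs,
\[
\wdeg_m(n,k)\gg (n\log n)^{1/t}k^{1-1/t}.
\]
\end{thm}

Both problems are reduced to two lemmas on simultaneous congruences, proved in Section \ref{congruences} with the $p$-adic Subspace Theorem. Consequently the constants which depend on $\epsilon$ are ineffective. We determine the exponents in both problems, but not the exact logarithmic factors. These matters are taken up in Section \ref{discuss}.

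\section{Preliminaries}

We collect here the notation and the known results used in the proofs.

\subsection{Notation}
Given the bases, let $\beta=\max_ib_i$, and let $S$ consist of $\infty$ and the primes dividing $b_1\cdots b_d$. The absolute values are normalised by $|p|_p=1/p$. Hence $\prod_{v\in S}|y|_v\geq1$ for every non-zero integer $y$, with equality if $y$ is a power of some $b_i$. If $q$ is a power of $b_i$ dividing the integer $y$, then
\begin{equation}\label{divides}
\prod_{p\mid b_i}|y|_p\leq q^{-1}.
\end{equation}
We count $1$ as a power of $b_i$. Implied constants may depend on the bases, on $m$ and on $\epsilon$.

\subsection{The Subspace Theorem}
We need Schlickewei's extension \cite{Schl} of Schmidt's theorem, in the following form. See also \cite[Section 7.2]{BG}.

\begin{thm}[Subspace Theorem]\label{subspace}
Let $r\geq2$ and $\eta>0$. For each $v\in S$ let $L_{1,v},\dots,L_{r,v}$ be linearly independent linear forms in $r$ variables with rational coefficients. Then the non-zero $\by\in\Z^r$ with
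\[
\prod_{v\in S}\prod_{i=1}^r|L_{i,v}(\by)|_v\leq\|\by\|^{-\eta}
\]
lie in finitely many proper linear subspaces of $\Q^r$.
\end{thm}

\subsection{Generic sequences}
The exceptional subspaces are dealt with by a standard device. Call a sequence $(\bz_\nu)$ in $\Z^s$ \emph{generic} in a linear subspace $V\subset\Q^s$ if $\|\bz_\nu\|\to\infty$, every term lies in $V$, and each proper subspace of $V$ contains only finitely many terms. Any sequence with $\|\bz_\nu\|\to\infty$ has a generic subsequence: take $V$ of least dimension among the subspaces containing infinitely many terms.

\begin{lma}\label{generic}
Let $(\bz_\nu)$ be generic in $V$, and for each $v\in S$ let $\cB_v$ be a basis of the dual space $V^*$. For every $\eta>0$ and all large $\nu$,
\[
\Pi(\bz_\nu):=\prod_{v\in S}\prod_{L\in\cB_v}|L(\bz_\nu)|_v>\|\bz_\nu\|^{-\eta}.
\]
\end{lma}

\begin{proof}
Let $r=\dim V$ and let $\by_\nu\in\Z^r$ be the coordinates of $\bz_\nu$ in a basis of the lattice $V\cap\Z^s$. Then $\|\by_\nu\|\ll\|\bz_\nu\|$, so $\|\bz_\nu\|^{-\eta}\leq\|\by_\nu\|^{-\eta/2}$ for large $\nu$. If $r\geq2$, Theorem \ref{subspace} confines the large terms violating the inequality to finitely many proper subspaces of $V$, so there are finitely many of them. If $r=1$, then $\Pi(\bz_\nu)$ is a positive constant times $\prod_{v\in S}|\by_\nu|_v\geq1$.
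\end{proof}

\subsection{Monochromatic corners}\label{corners}
Let $\be_1,\dots,\be_t$ be the standard basis of $\Z^t$. We use the following case of Gallai's theorem \cite[Section 2.3]{GRS}.

\begin{thm}[Gallai]\label{gallai}
There is a positive integer $R=R(m,t)$ such that every colouring of $\{0,\dots,R\}^t$ with $m$ colours contains points $\by,\by+\lambda\be_1,\dots,\by+\lambda\be_t$ of one colour, where $\lambda$ is an integer with $1\leq\lambda\leq R$.
\end{thm}

\subsection{Symmetric polynomials modulo $m$}\label{symmetric}
The following facts are well known, see \cite{BBR,BGL}. Write $m=p_1^{e_1}\cdots p_t^{e_t}$. On $\{0,1\}^n$, the symmetric polynomials of degree at most $D$ are exactly the functions
\begin{equation}\label{binomial}
F(w)=\sum_{j\leq D}\alpha_j\binom wj,\qquad \alpha_j\in\Z/m\Z,
\end{equation}
of the number $w$ of ones. We regard $F$ as defined for all integers $w\geq0$.

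First, if $D\geq1$, then $F$ modulo $p_i^{e_i}$ has a period $q_i\leq mD$ which is a power of $p_i$. Indeed, let $p_i^{a-1}\leq D<p_i^a$ and $q_i=p_i^{a+e_i-1}$. Then $p_i^{e_i}$ divides $\binom{q_i}{l}=\frac{q_i}{l}\binom{q_i-1}{l-1}$ for $1\leq l\leq D$, and the claim follows from Vandermonde's identity $\binom{w+q_i}{j}=\sum_l\binom{q_i}{l}\binom{w}{j-l}$.

Second, if $q$ is a power of a prime $p$, then every function of period $q$ with values in $\Z/p\Z$ is the reduction of an integer combination of the $\binom wj$ with $j<q$. Indeed, for $0\leq a<q$, Lucas' theorem shows that $\binom{w+q-1-a}{q-1}$ reduces modulo $p$ to the indicator of $w\equiv a\pmod q$. Vandermonde's identity expands it in the required form.

\section{Simultaneous congruences}\label{congruences}

This section contains the Diophantine part of the argument. The first lemma says that multiples of large powers of the bases can be close together only when a counting argument nearly predicts it. For two bases it follows from Ridout's theorem \cite{R}. Applying the Subspace Theorem to patterns of digits is a familiar idea, see for instance \cite{AB,B}.

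\begin{lma}\label{multiples}
Let $b_1,\dots,b_d\geq2$ be pairwise coprime, where $d\geq1$, and let $\epsilon>0$. There is a constant $C$ with the following property. Suppose that $K\geq1$ and that, for each $i$, $q_i$ is a power of $b_i$ and $z_i$ is a non-zero multiple of $q_i$ with $|z_i-z_1|\leq K$. Then, with $\bz=(z_1,\dots,z_d)$,
\[
q_1\cdots q_d\leq CK^{d-1}\|\bz\|^{1+\epsilon}.
\]
\end{lma}

In the second lemma the residues may be as large as the moduli, but each is a bounded multiple of a power of its own base.

\begin{lma}\label{powers}
Let $b_1,\dots,b_d\geq2$ be pairwise coprime, let $A\geq1$ and let $\epsilon>0$. There is $h_0\geq 1$ with the following property. Suppose that $h\geq h_0$ is an integer and that, for each $i$,
\[
h\equiv c_ib_i^{j_i}\pmod{q_i},\qquad q_i=b_i^{k_i},
\]
with integers $0\leq j_i\leq k_i$ and $|c_i|\leq A$. Then at least one of the following holds.
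\begin{enumerate}
\item[(a)] $q_1\cdots q_d\leq h^{1+\epsilon}$.
\item[(b)] $q_i\leq h^{\epsilon}$ for all $i$ with at most one exception.
\end{enumerate}
\end{lma}

\subsection{Proof of Lemma \ref{multiples}}
If no constant works, there is a sequence of data along which
\[
\frac{q_1\cdots q_d}{K^{d-1}\|\bz\|^{1+\epsilon}}\to\infty.
\]
Since $q_i\leq\|\bz\|$, we have $\|\bz\|\to\infty$. Pass to a subsequence which is generic in some $V\subset\Q^d$, and let $r=\dim V$. Let $Z_1,\dots,Z_d\in V^*$ be the restrictions of the coordinate forms. They span $V^*$, and none is zero because $z_i\neq0$.

The forms $Z_1,Z_2-Z_1,\dots,Z_d-Z_1$ also span $V^*$. So there is a basis $\cB_\infty$ consisting of $Z_1$ and $r-1$ of the differences. For a prime $p\mid b_i$, choose a basis $\cB_p$ of coordinate forms which contains $Z_i$. The index $i$ is determined by $p$, since the bases are coprime. Integers have $p$-adic absolute value at most $1$, so \eqref{divides} gives
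\[
\Pi(\bz)\leq\frac{\|\bz\|K^{r-1}}{q_1\cdots q_d}\leq\frac{\|\bz\|K^{d-1}}{q_1\cdots q_d}\leq\|\bz\|^{-\epsilon}
\]
far enough along the sequence. This contradicts Lemma \ref{generic}. \hfill$\square$

\subsection{Proof of Lemma \ref{powers}}
Suppose that (a) and (b) both fail along a sequence with $h\to\infty$. After passing to a subsequence and relabelling, the $c_i$ are constant and
\begin{equation}\label{fail}
q_1\cdots q_d>h^{1+\epsilon},\qquad q_1>h^\epsilon,\qquad q_2>h^\epsilon.
\end{equation}
Put $u_i=c_ib_i^{j_i}$ and $\bz=(h,u_1,\dots,u_d)$. The congruences show that $b_i^{j_i}$ divides $h$, so $h\leq\|\bz\|\leq Ah$. We may assume that the sequence is generic in some $V\subset\Q^{d+1}$. We shall choose bases $\cB_v$ for which $\Pi(\bz)\ll h^{-\epsilon}$, contradicting Lemma \ref{generic} with $\eta=\epsilon/2$.

Let $H,U_1,\dots,U_d\in V^*$ be the restrictions of the coordinate forms, and let $W$ be the span of the $U_i$. Note that $U_i=0$ exactly when $c_i=0$, and that
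\begin{equation}\label{unit}
\prod_{v\in S}|u_i|_v=\prod_{v\in S}|c_i|_v\leq A.
\end{equation}

\emph{Case 1: $H\notin W$.} Let $\cU$ be a basis of $W$, possibly empty, chosen from among the $U_i$. Take
\[
\cB_\infty=\cU\cup\{H\},\qquad \cB_p=\cU\cup\{H-U_i\}\quad\text{for }p\mid b_i.
\]
These are bases of $V^*$. By \eqref{divides}, \eqref{unit} and \eqref{fail},
\[
\Pi(\bz)\leq A^d\,h\prod_{i=1}^d\prod_{p\mid b_i}|h-u_i|_p\leq\frac{A^dh}{q_1\cdots q_d}\leq A^dh^{-\epsilon}.
\]

\emph{Case 2: $H\in W$.} Now $W=V^*$. The form $H$ cannot be a rational multiple of both $U_1$ and $U_2$. Otherwise $h/b_1^{j_1}$ and $h/b_2^{j_2}$ would be non-zero constants along the sequence. Then $b_1^{j_1}/b_2^{j_2}$ would be constant, hence so would $j_1$ by coprimality, and hence so would $h$. By the symmetry in \eqref{fail} we may assume that $H\notin\Q U_1$.

Choose a basis $\cU$ of $V^*$ from among the $U_i$, including $U_1$ if $U_1\neq0$. Since $H-U_1\notin\Q U_1$, the expansion of $H-U_1$ in this basis involves some $U_l$ with $l\neq1$. For $p\mid b_1$, let $\cB_p$ be the basis obtained from $\cU$ on replacing $U_l$ by $H-U_1$. At all other places take $\cB_v=\cU$. As $b_l$ is coprime to $b_1$ and $c_l\neq0$, we have $\prod_{p\mid b_1}|u_l|_p=\prod_{p\mid b_1}|c_l|_p\geq1/A$. Therefore
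\[
\Pi(\bz)\leq A^d\prod_{p\mid b_1}\frac{|h-u_1|_p}{|u_l|_p}\leq\frac{A^{d+1}}{q_1}\leq A^{d+1}h^{-\epsilon}.
\]
In both cases we have reached the required contradiction. \hfill$\square$

\section{Halton and Hammersley points}

Two reversed expansions can be close either because they begin alike or because of a carry. The next lemma turns both possibilities into congruences.

\begin{lma}\label{carry}
Let $\phi$ be $\phi_b$ or one of its permuted versions from Remark \ref{perm}. Let $n,n',k\geq0$ be integers with $|\phi(n)-\phi(n')|\leq b^{-k}$. Then either $b^k\mid n-n'$, or there is $0\leq j<k$ such that $b^j\mid n-n'$ and
\begin{equation}\label{carryeq}
(b-1)n\equiv r,\qquad (b-1)(n-n')\equiv cb^j\pmod{b^k}
\end{equation}
for some integers $r,c$ with $|r|\leq b^{j+2}$ and $|c|\leq2b^2$. In the latter case, if $\phi=\phi_b$, we also have
\begin{equation}\label{exact}
n-n'\equiv\pm(b+1)b^j\pmod{b^k}.
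\end{equation}
Conversely, if $0\leq j<k$, $n\equiv b^j$ and $n-n'\equiv(b+1)b^j\pmod{b^k}$, then $|\phi_b(n)-\phi_b(n')|<2b^{-k}$.
\end{lma}

\subsection{Proof of Lemma \ref{carry}}
Let $a_l$ and $a_l'$ be the digits of $n$ and $n'$. As $\pi(0)=0$, the expansion of $\phi(n)$ terminates. So $\lfloor b^k\phi(n)\rfloor$ has the digit string $\pi(a_0),\dots,\pi(a_{k-1})$, with the most significant digit first. The integers $\lfloor b^k\phi(n)\rfloor$ and $\lfloor b^k\phi(n')\rfloor$ differ by at most $1$. If they are equal, then $b^k\mid n-n'$. Otherwise their strings are, in some order,
\begin{equation}\label{strings}
(\omega,\ g,\ b-1,\dots,b-1)\qquad\text{and}\qquad(\omega,\ g+1,\ 0,\dots,0),
\end{equation}
where $g$ is a digit and $\omega$ is a word of some length $j<k$.

Hence $a_l=a_l'$ for $l<j$, and there are digits $a,a'$ with $a_l=a$ and $a_l'=a'$ for $j<l<k$. Summing a geometric progression,
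\[
(b-1)n\equiv(b-1)\sum_{l\leq j}a_lb^l-ab^{j+1}\pmod{b^k}.
\]
We take $r$ to be the right-hand side. Subtracting the same congruence for $n'$ gives \eqref{carryeq} with $c=(b-1)(a_j-a_j')-(a-a')b$. If $\pi$ is the identity, then \eqref{strings} lists the lowest $k$ digits of the two integers themselves, starting from the units digit. The second integer minus the first is then congruent to $b^j-(b^k-b^{j+1})$, which gives \eqref{exact}.

For the converse, $n'\equiv-b^{j+1}\pmod{b^k}$. So $\lfloor b^k\phi_b(n)\rfloor=b^{k-1-j}$ and $\lfloor b^k\phi_b(n')\rfloor=b^{k-1-j}-1$. \hfill$\square$

\subsection{Proof of Theorem \ref{product}}\label{proofproduct}
We allow permuted digits, as in Remark \ref{perm}. Let $h=n-n'$ and $\delta_i=|\phi_{b_i}(n)-\phi_{b_i}(n')|$. If $n$ has $L$ digits in base $b_i$, then $\delta_i$ is a non-zero multiple of $b_i^{-L}$. Thus $1/(\beta n)\leq\delta_i<1$. Let $q_i=b_i^{k_i}$ be the largest power of $b_i$ not exceeding $1/\delta_i$, so that
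\begin{equation}\label{qsize}
\frac{1}{\beta\delta_i}<q_i\leq\beta n.
\end{equation}
Since $\epsilon$ is arbitrary, it suffices to prove that $q_1\cdots q_d\ll n^{1+d\epsilon}$.

Put $B=\prod_i(b_i-1)$ and $A=2B\beta^2$. Lemma \ref{carry} gives
\[
Bh\equiv c_ib_i^{j_i}\pmod{q_i},\qquad 0\leq j_i\leq k_i,\qquad |c_i|\leq A,
\]
where we take $c_i=j_i=0$ if $q_i\mid h$. Let $h_0$ be supplied by Lemma \ref{powers}.

Suppose first that $Bh\geq h_0$, and apply that lemma to $Bh$. In case (a) we have $q_1\cdots q_d\leq(Bn)^{1+\epsilon}$. In case (b), \eqref{qsize} gives $q_1\cdots q_d\leq\beta n(Bn)^{(d-1)\epsilon}$. Either bound is sufficient.

Suppose now that $Bh<h_0$. Let $I$ be the set of $i$ for which $q_i\nmid h$. For $i\notin I$ we have $q_i\leq h_0$, so we may assume that $I$ is not empty. For $i\in I$ the second alternative of Lemma \ref{carry} holds, and $b_i^{j_i}\leq h_0$ because $b_i^{j_i}\mid h$. By \eqref{carryeq} there are integers $r_i$ with
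\[
Bn\equiv r_i\pmod{q_i},\qquad |r_i|\leq K:=B\beta^2h_0\qquad(i\in I).
\]
If $n\leq K$, then all the $q_i$ are bounded by \eqref{qsize}. If $n>K$, the integers $z_i=Bn-r_i$ are positive multiples of $q_i$. They are at most $2Bn$ and lie within $2K$ of each other. Lemma \ref{multiples}, applied to the bases indexed by $I$, gives $\prod_{i\in I}q_i\ll n^{1+\epsilon}$. \hfill$\square$

\subsection{Proof of Corollary \ref{distance}}
The $d$-th power of $\|\bx_n-\bx_{n'}\|$ is at least the product in Theorem \ref{product}, so $\Delta(N)^d\gg N^{-1-\epsilon}$. In the other direction, the $N$ open cubes of side $\Delta(N)$ centred at the points are disjoint and lie in a cube of side $2$. Hence $N\Delta(N)^d\leq2^d$.

Let $q_i$ be the largest power of $b_i$ not exceeding $N^{1/d}$. By the Chinese remainder theorem, the first $q_1\cdots q_d\leq N$ points meet every cell of the grid with sides $1/q_1,\dots,1/q_d$. So the covering radius is at most $\beta N^{-1/d}$, and the bound on the mesh ratio follows. \hfill$\square$

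\subsection{Proof of Theorem \ref{logloss}}
Write $b=b_1$ and let $a$ be a large integer. Consider the $b^a+1$ integers
\[
\prod_{i=2}^db_i^{\lfloor y\log\beta/\log b_i\rfloor},\qquad y=0,1,\dots,b^a.
\]
They are coprime to $b$, and two of them, with indices $y<y'$, are congruent modulo $b^a$. Let $P=\prod_{i\geq2}b_i^{k_i}$ be the larger divided by the smaller, and let $Q=\beta^{y'-y}$. Then each $k_i\geq1$, and
\[
P\equiv1\pmod{b^a},\qquad Q/\beta<b_i^{k_i}<\beta Q,\qquad\log Q\leq b^a\log\beta.
\]
In particular $P>b^a$, so $Q\to\infty$ as $a\to\infty$.

Choose $k_1$ with $Q\leq b^{k_1}<bQ$, and put $g=\min(a,k_1)$ and $j=k_1-g$. Then $0\leq j<k_1$ and $b^g\gg\log Q$. The integer $h=(b+1)b^jP$ satisfies
\[
h\equiv(b+1)b^j\pmod{b^{k_1}},\qquad h\ll Q^db^{-g}\ll Q^d/\log Q.
\]
Take $n\equiv b^j\pmod{b^{k_1}}$ with $h\leq n<h+b^{k_1}$, and let $n'=n-h$. By the last part of Lemma \ref{carry}, the first coordinates of $\bx_n$ and $\bx_{n'}$ differ by less than $2/Q$. For $i\geq2$ we have $b_i^{k_i}\mid h$, so the $i$-th coordinates differ by less than $\beta/Q$.

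Since $d\geq2$, we have $n<N:=\lceil C_1Q^d/\log Q\rceil$ for a suitable constant $C_1$. As $N\log N\ll Q^d$, it follows that $\Delta(N)\ll1/Q\ll(N\log N)^{-1/d}$. \hfill$\square$

\subsection{Proof of Theorem \ref{hammersley}}
Call the bases \emph{resonant} if there are integers $h$ and $j_i\geq0$ such that
\begin{equation}\label{resonant}
h=(b_i+1)b_i^{j_i}\qquad\text{for all }i.
\end{equation}
We first check that the resonant sets are exactly those in \eqref{list}. At most one base has exponent zero, namely $h-1$. Suppose that two bases $b<b'$ have positive exponents $j,j'$. By coprimality $b'\mid b+1$ and $b\mid b'+1$. The first relation gives $b'=b+1$, and the second then gives $b=2$. Now $3\cdot2^j=4\cdot3^{j'}$ forces $h=12$, and the set is $\{2,3\}$ or $\{2,3,11\}$. If only one base $b$ has a positive exponent $j$, the set is $\{b,(b+1)b^j-1\}$. All these sets do satisfy \eqref{resonant}.

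Suppose that the bases are resonant. We have $\Delta^*(N)\geq\Delta(N)$, so the lower bound comes from Corollary \ref{distance}. For the upper bound let $N$ be large, and let $b_i^{k_i}$ be the largest power of $b_i$ not exceeding $(N/2)^{1/d}$. Then $k_i>j_i$. By the Chinese remainder theorem there is $n$ with $h\leq n<h+N/2\leq N$ and $n\equiv b_i^{j_i}\pmod{b_i^{k_i}}$ for all $i$. By Lemma \ref{carry}, the Hammersley points with indices $n$ and $n-h$ are at distance at most
\[
\max\{h/N,\ 2\beta(N/2)^{-1/d}\}\ll N^{-1/d}.
\]

Suppose that the bases are not resonant. Comparing volumes gives $\Delta^*(N)\leq2N^{-1/(d+1)}$. For the lower bound let $0\leq n'<n<N$ and $0<\epsilon\leq1/d$. Keep the notation of Section \ref{proofproduct} and put $\delta=\max_i\delta_i$, so that $q_i>1/(\beta\delta)$ for every $i$. We claim that
\begin{equation}\label{gap}
\delta^{-d}\ll h^{1+\epsilon}.
\end{equation}

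If $Bh\geq h_0$, this follows from Lemma \ref{powers}. It is immediate in case (a). In case (b) some $q_i$ is at most $(Bh)^\epsilon$, because $d\geq2$, and so $\delta^{-d}\ll h^{d\epsilon}\leq h$.

If $Bh<h_0$, then some $q_i$ is at most $(\beta+2)h_0$. Otherwise no $q_i$ divides $h$, so \eqref{exact} holds in every base with $b_i^{j_i}\leq h_0$. The two sides of \eqref{exact} then differ by less than the modulus. They are therefore equal, the sign is positive, and we obtain \eqref{resonant}, contrary to assumption. Hence $\delta\gg1$, and \eqref{gap} holds again.

The distance between the two Hammersley points is $\delta^*=\max\{h/N,\delta\}$. By \eqref{gap},
\[
(\delta^*)^{d+1}\geq\frac hN\,\delta^d\gg\frac{h^{-\epsilon}}{N}\geq N^{-1-\epsilon},
\]
as required. \hfill$\square$

\section{Threshold functions}

The upper bound in Theorem \ref{threshold} uses the construction of \cite{BGL}, in which each prime tests the last digits of $w$ in its own base. For the lower bounds we use monochromatic corners, which were brought into communication complexity by Chandra, Furst and Lipton \cite{CFL}. Throughout, $R$ is the integer from Theorem \ref{gallai}.

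\begin{lma}\label{fool}
Let $1\leq k\leq n/2$, and let $F$ be as in \eqref{binomial}, with period $q_i$ modulo $p_i^{e_i}$. Suppose that there are integers $s,\rho_1,\dots,\rho_t$ with
\[
k\leq s\leq\frac{n}{2R},\qquad s\equiv\rho_i\pmod{q_i},\qquad|\rho_i|<\frac{k}{tR}.
\]
Then $F$ does not weakly represent $T_k$.
\end{lma}

\subsection{Proof of Lemma \ref{fool}}
For $\by\in\{0,\dots,R\}^t$ put
\[
w(\by)=R\sum_{i:\,\rho_i<0}|\rho_i|+\sum_{i=1}^ty_i\rho_i.
\]
Then $0\leq w(\by)\leq R\sum_i|\rho_i|<k$. Colour $\by$ by $F(w(\by))\in\Z/m\Z$. Theorem \ref{gallai} yields $w=w(\by)$ and $1\leq\lambda\leq R$ such that $w+\lambda\rho_i\geq0$ and $F(w+\lambda\rho_i)=F(w)$ for every $i$. By periodicity,
\[
F(w+\lambda s)\equiv F(w+\lambda\rho_i)\equiv F(w)\pmod{p_i^{e_i}}
\]
for every $i$. So $F(w+\lambda s)=F(w)$, although $w<k\leq w+\lambda s\leq k+n/2\leq n$. \hfill$\square$

\subsection{Proof of Theorem \ref{threshold}}
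A strong representation is also a weak one, which gives the middle inequality.

For the upper bound, let $C_0$ be the constant of Lemma \ref{multiples} for the bases $p_1,\dots,p_t$. Choose $C_1\geq1$ with $C_1^t>C_0$, and put $X=C_1n^{1/t+\epsilon}k^{1-1/t}$, so that $X\geq k$. Let $q_i$ be the power of $p_i$ in $[X,p_iX)$. By Section \ref{symmetric} there is an integer combination $G_i(w)$ of the $\binom wj$, $j<q_i$, which is divisible by $p_i$ exactly when the least non-negative residue $r_i$ of $w$ modulo $q_i$ is smaller than $k$. Let
\[
F=\sum_{i=1}^t\frac{m}{p_i}\,G_i\pmod m.
\]
This has degree less than $mX$, and $F(w)=0$ if and only if $r_i<k$ for all $i$. In particular $F(w)=0$ for $0\leq w<k$.

Suppose that $F(w)=0$ for some $w$ with $k\leq w\leq n$. Then $z_i=w-r_i$ is a multiple of $q_i$ in $[1,n]$, and $|z_i-z_1|<k$. Lemma \ref{multiples} gives $X^t\leq C_0k^{t-1}n^{1+\epsilon}$, which is false by the choice of $C_1$. So $F$ strongly represents $T_k$.

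For the lower bound, let $F$ weakly represent $T_k$ with degree $D$. Then $D\geq1$, and $F$ has periods $q_i\leq mD$ as in Section \ref{symmetric}. Put $M=\max\{k,mD\}$. Let $g$ be the least multiple of $q_1$ with $g\geq k$, so that $g\leq2M$. For each $i\geq2$, divide $[0,q_i)$ into
\[
Y_i=\lceil tRq_i/k\rceil\leq2tRM/k
\]
half-open intervals of equal length, and let $Y=Y_2\cdots Y_t$. Two of the numbers $0,g,\dots,Yg$ have their residues modulo $q_i$ in the same interval for every $i\geq2$. Their positive difference $s$ satisfies $k\leq s\leq Yg$. Moreover $s\equiv\rho_i\pmod{q_i}$ with $\rho_1=0$ and $|\rho_i|<k/(tR)$. By Lemma \ref{fool} we must have $s>n/(2R)$. Hence $2M(2tRM/k)^{t-1}>n/(2R)$, that is,
\[
M^t>\gamma nk^{t-1},\qquad\text{where }\gamma=\frac{1}{4R(2tR)^{t-1}}\leq\frac14.
\]
If $k\leq\gamma n$, this forces $M>k$. Then $M=mD$ and the lower bound follows.

It remains to show that $D\gg n$ when $\gamma n<k\leq n/2$. We may assume that $n$ is large enough for $k'=\lfloor\gamma n/2\rfloor$ to be positive. Set $k-k'$ of the variables equal to $1$. This leaves a symmetric polynomial of degree at most $D$ which weakly represents $T_{k'}$ in $n'=n-k+k'\geq n/2$ variables. Since $k'\leq\gamma n'$, the case already treated gives $D\gg(n')^{1/t}(k')^{1-1/t}\gg n$. \hfill$\square$

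\subsection{Proof of Theorem \ref{linear}}
We use nearly equal powers of the primes $p_i$, as was done in \cite{SSW} for exact representations. By Dirichlet's theorem on simultaneous approximation, there are infinitely many positive integers $a$ such that each $a\log p_1/\log p_i$, $2\leq i\leq t$, is within $a^{-1/(t-1)}$ of an integer. For large such $a$, put $s=p_1^a$. There are powers $s_i$ of $p_i$, with $s_1=s$, such that
\[
|s-s_i|<C_2\,s\,a^{-1/(t-1)},
\]
where $C_2$ depends only on $m$. Let
\[
n=2Rs,\qquad k=\lceil tRC_2\,s\,a^{-1/(t-1)}\rceil.
\]
For large $a$ we have $k\leq s\leq n/2$ and $s_i\geq s/2$, and also $k\ll n(\log n)^{-1/(t-1)}$.

Let $F$ weakly represent $T_k$ with degree $D$, and suppose that $mD\leq s/2$. Each period $q_i$ is then a power of $p_i$ not exceeding $s_i$, so it divides $s_i$. Lemma \ref{fool} applies with $\rho_i=s-s_i$, which is a contradiction. Thus $D>s/(2m)\gg n$. The last assertion follows because $k^{1-1/t}\ll n^{1-1/t}(\log n)^{-1/t}$. \hfill$\square$

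\section{Discussion, Conjectures and Open Problems}\label{discuss}

We close with three matters which the proofs leave open: the constants, the logarithms and the symmetry assumption.

\subsection{Effectivity}
Theorem \ref{product} contains a special case of the $abc$ conjecture. Suppose that $h=x3^l=y2^k+3$ with positive integers $x,y,k,l$. Take $n\equiv1\pmod{2^k}$ with $h\leq n<h+2^k\leq 2h$, and let $n'=n-h$. By Lemma \ref{carry} with $j=0$, the product in Theorem \ref{product} for the bases $2,3$ is less than $2^{1-k}3^{-l}$. The theorem therefore gives $2^k3^l\ll h^{1+\epsilon}$, that is, $xy\gg h^{1-\epsilon}$. For small $\epsilon$ we know only ineffective proofs of this inequality, such as the one from \cite{R}. An effective constant in Theorem \ref{product} would make it effective too.

\begin{ques}
For which $\theta$ can the bound $\Delta(N)\gg N^{-\theta}$ be proved with a computable constant?
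\end{ques}

\subsection{Logarithmic factors}
By \eqref{exact}, a close pair of Halton points at a given scale forces $n-n'$ into one of $O((\log N)^d)$ residue classes modulo $q_1\cdots q_d$. If the non-zero classes behaved like random ones, their least representatives would fall below the modulus by at most a power of $\log N$. This is only a heuristic, but together with Theorem \ref{logloss} it suggests the following.

\begin{conj}
For every Halton sequence there is a constant $C$ such that $\Delta(N)\gg N^{-1/d}(\log N)^{-C}$.
\end{conj}

In view of Theorem \ref{linear}, one may likewise ask whether the factor $n^\epsilon$ in Theorem \ref{threshold} can be replaced by a power of $\log n$.

\subsection{Polynomials without symmetry}
The upper bound in Theorem \ref{threshold} is also an upper bound for the least degree of an arbitrary representing polynomial. The lower bound uses symmetry in an essential way. Without symmetry, determining the degree is a long-standing problem even for $k=1$, going back to \cite{BBR}, and our argument does not address it.

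\end{document}
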